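\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\TNS}{\mathcal{T\!N\!S}^{\Delta}_{\bfm,\bfn}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Triangular tensor networks of arbitrary physical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor networks, defectivity, Kronecker quiver, pencils of matrices}
\subjclass[2020]{15A69, 14M12, 16G20, 81P45}

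\begin{document}

\begin{abstract}
Bernardi and Gesmundo computed the dimension of the tensor network varieties of the triangle when one physical dimension is $2$. We allow this physical dimension to be arbitrary. For every choice of bond dimensions, we determine the dimension for all subcritical values of the other two physical dimensions outside an explicit strip. We show that the strip cannot be removed: it contains infinite families of defective varieties whose physical dimensions are all larger than $2$. In the case of pencils, we obtain a complete system of set-theoretic equations.
\end{abstract}

\maketitle

\section{Introduction}

A tensor network state on the triangle $\Delta$ is a tensor with entries $\operatorname{tr}(A_iB_jC_k)$, for three tuples of matrices of prescribed sizes. These states are the shortest periodic matrix product states of many-body physics, and they are the restrictions of a rectangular matrix multiplication tensor. Their closure is the tensor network variety $\TNS\subseteq V_0\otimes V_1\otimes V_2$. Here $\bfn=(n_0,n_1,n_2)$ lists the physical dimensions $n_i=\dim V_i$, and $\bfm=(m_{01},m_{12},m_{02})$ lists the bond dimensions. Throughout, we write
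\[
a=m_{01},\qquad b=m_{02},\qquad c=m_{12}.
\]

The dimension of $\TNS$ measures how many states the network can describe. Counting parameters modulo the gauge group gives
\[
\pi=n_0ab+n_1ac+n_2bc-a^2-b^2-c^2+1 .
\]
The \emph{defect} is $\delta=\min\{\pi,n_0n_1n_2\}-\dim\TNS$, and the variety is \emph{defective} if $\delta>0$. A general upper bound for the dimension, and its sharpness in the supercritical range, are proved in \cite{BDG23}; see \cite{GPY26} for the quotient geometry of injective tensor rings. In the subcritical range, \cite{BDG23} treats small cases and derives lower bounds from secant varieties.

The case $n_0=2$ is solved in \cite[Theorem 1.1]{BG26} using the Kronecker classification of pencils. Put $k_1=ac-n_1$ and $k_2=bc-n_2$, and assume $0\le k_2\le k_1$. That theorem shows that the variety fills the ambient space unless
\begin{equation}\label{eq:star}
a=b\quad\text{and}\quad k_2\le k_1<c .
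\end{equation}
Under \eqref{eq:star} it gives the dimension, which is typically defective, a generic normal form, and some equations, which do not cut out the variety.

For $n_0\geq3$ there is no Kronecker classification. We show that the dimension is nevertheless governed by the sign of
\[
\chi(p,q)=n_0pq-ap-bq+1
\]
at the integer points near $(n_1/c,n_2/c)$.

\begin{theorem}\label{main}
Let $n_0$ be arbitrary, and let $n_1\le ac$ and $n_2\le bc$. Below, $p$ and $q$ are integers with $1\le p\le a$ and $1\le q\le b$.
\begin{enumerate}[leftmargin=*]
\item\label{P1} \underline{Filling}. Suppose that $a^2+b^2>n_0ab$, or that there are $p,q$ with
\[
\chi(p,q)\le0,\qquad n_1\le cp,\qquad n_2\le cq .
\]
Then $\TNS=V_0\otimes V_1\otimes V_2$.
\item\label{P2} \underline{Dimension}. Suppose that $a^2+b^2<n_0ab$ and that there are $p,q$ with
\[
\chi(p,q)\ge0,\qquad n_1\ge(c-1)p+a,\qquad n_2\ge(c-1)q+b .
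\]
Then $\dim\TNS=\pi$.
\item\label{P3} \underline{Defectivity}. Fix $a,b,n_0$ with $a^2+b^2<n_0ab$ and $n_0<ab$. There are $\gamma>0$ and a nonempty open set $\Omega\subseteq(0,a)\times(0,b)$ such that $\delta\ge\gamma c^2$ whenever $c$ is large enough and $(n_1/c,n_2/c)\in\Omega$.
\item\label{P4} \underline{Equations}. Suppose that $n_0=2$ and \eqref{eq:star} holds, and set $m=a=b$. A pencil $T$ lies in $\TNS$ if and only if there is a nonzero binary form $f$ of degree $m$ such that $f^j$ divides all minors of $T$ of size $(m-1)c+j$, for $j=1,\dots,c-k_1$. Pullbacks of the equations of a single coincident root locus define $\TNS$ set-theoretically.
\end{enumerate}
\end{theorem}

Equality $a^2+b^2=n_0ab$ holds exactly when $n_0=2$ and $a=b$. For $n_0=2$, part \eqref{P1} is the filling statement of \cite{BG26}, and the cases it leaves out are those in \eqref{eq:star}. For $n_0\ge3$, parts \eqref{P1} and \eqref{P2} determine the dimension outside a strip along the hyperbola $\chi(n_1/c,n_2/c)=0$. For each value of $n_2-n_1$, at most $c+\max\{a,b\}-2$ values of $n_1$ remain (Corollary \ref{cor:strip}). No dimension is required to be large, and the theorem applies to every labelling of the vertices.

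We record some consequences.
\begin{itemize}[leftmargin=*]
\item The defect found in \cite{BG26} under \eqref{eq:star} disappears for every $n_0\ge3$. See Corollary \ref{cor:square}.
\item For $\bfm=(m,m,m)$ and $\bfn=(3,n,n)$, put $r=\lceil 2m/3\rceil$. The variety fills the ambient space if $n\le m(r-1)$, and it has dimension $\pi$ if $(m-1)r+m\le n\le m^2$. See Corollary \ref{cor:square}.
\item A subcritical triangle with $a,b\ge2$ has dimension $\pi$ if each physical dimension is at least the sum of the two adjacent bond dimensions minus one. The supercritical range requires their product. See Corollary \ref{cor:sum}.
\item The Schofield minors in \cite[Remark 4.2]{BG26} define the variety set-theoretically, as the experiments reported there suggested. See Remark \ref{rem:schofield}.
\end{itemize}

One might hope that pencils are the only defective triangles, so that the strip could be removed. Part \eqref{P3} disproves this, and for $a,b,n_0$ as in that part it shows that a width of order $c$ is necessary. An explicit defective case is $\bfm=(2,9,2)$, $\bfn=(3,17,7)$. We do not determine the exact dimension inside the strip, nor the ideal in part \eqref{P4}.

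\medskip\noindent\textbf{Outline.}
Section \ref{sec:prelim} fixes the parametrization and states the results we quote. Section \ref{sec:restr} proves a maximal rank theorem for the restrictions of a generic tensor, which replaces the Kronecker normal form. Section \ref{sec:dim} deduces parts \eqref{P1} and \eqref{P2} of Theorem \ref{main}. Parts \eqref{P3} and \eqref{P4} are proved in Sections \ref{sec:defect} and \ref{sec:eq}.

\section{Preliminaries}\label{sec:prelim}

We work over $\bbC$, and all dimensions are affine.

\subsection{The parametrization and its differential}
Let $E,F$ be vector spaces of dimensions $a,b$. We regard the local tensor at vertex $0$ as a bilinear map $A:E\times F\to V_0$. The other two local tensors are $c$-tuples of linear maps $B_l:V_1^*\to E$ and $C_l:V_2^*\to F$. Then $\TNS$ is the closure of the image of
\[
\Phi(A,B,C)=\sum_{l=1}^cA(B_l\,\cdot\,,C_l\,\cdot\,).
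\]
Its dimension is the maximal rank of the differential
\begin{equation}\label{eq:diff}
d\Phi(A',B',C')=\sum_{l=1}^c\bigl[A'(B_l\cdot,C_l\cdot)+A(B'_l\cdot,C_l\cdot)+A(B_l\cdot,C'_l\cdot)\bigr],
\end{equation}
and this rank is attained at a generic point. Linear maps of the physical spaces send tensor network varieties to tensor network varieties. In particular, a variety that fills the ambient space still does so when the $n_i$ are decreased.

For subspaces $P\subseteq E$ and $Q\subseteq F$, define
\begin{align*}
\lambda_{P,Q}:\Hom(P,E)\oplus\Hom(Q,F)&\to V_0\otimes P^*\otimes Q^*,\\
(X,Y)&\mapsto A(X\cdot,\cdot)-A(\cdot,Y\cdot).
\end{align*}
Its kernel contains the multiples of the pair of inclusions, which we call \emph{scalar} pairs.

The gauge group $\GL(E)\times\GL(F)\times\GL_c$ preserves the fibers of $\Phi$. Accordingly, for $X\in\End E$, $Y\in\End F$ and a $c\times c$ matrix $g$, the kernel of $d\Phi$ contains the vector
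\begin{equation}\label{eq:gauge}
A'=-\lambda_{E,F}(X,Y),\qquad B'_l=XB_l+\sum_kg_{lk}B_k,\qquad C'_l=-YC_l-\sum_kg_{kl}C_k .
\end{equation}

\subsection{Orbits of tuples of matrices}
We use the following two theorems.

\begin{theorem}[Kac \cite{Kac80}; see also \cite{GLS24}]\label{thm:kac}
If $a^2+b^2>n_0ab$, then $\GL(E)\times\GL(F)$ has a dense orbit in $V_0\otimes E^*\otimes F^*$. Equivalently, $\lambda_{E,F}$ is surjective for generic $A$.
\end{theorem}

For an $N\times N$ pencil $M$ and $z\in\bbP^1$, let $e_1(M,z)\le\dots\le e_N(M,z)$ be the exponents in the local Smith form of $M$ at $z$. A zero diagonal entry has exponent $\infty$. The sum of the first $i$ exponents is the least order of vanishing at $z$ of a minor of size $i$.

\begin{theorem}[{Pokrzywa \cite[Theorem 3]{Pok86}; see also \cite{DeH90}}]\label{thm:pok}
Let $L,M$ be $N\times N$ pencils with $\det L\ne0$. Then $M$ lies in the closure of the $(\GL_N\times\GL_N)$-orbit of $L$ if and only if
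\[
\sum_i\min\{j,e_i(L,z)\}\le\sum_i\min\{j,e_i(M,z)\}\qquad\text{for all }z\in\bbP^1\text{ and }j\ge1 .
\]
\end{theorem}

The general theorem has two more conditions, on the minimal indices. They hold automatically when $\det L\neq0$.

\section{Restrictions of a generic tensor}\label{sec:restr}

Up to sign, $\lambda_{P,Q}$ is the differential of the map $(X,Y)\mapsto A(X\cdot,Y\cdot)$. The next theorem therefore says that the $p\times q$ restrictions of a fixed generic tensor form a variety of the expected dimension.

\begin{theorem}\label{thm:restr}
Suppose $a^2+b^2\le n_0ab$. Let $P\subseteq E$ and $Q\subseteq F$ be subspaces of dimensions $p,q\ge1$. If $a^2+b^2=n_0ab$, assume $(p,q)\ne(a,b)$. Then, for generic $A$,
\[
\rank\lambda_{P,Q}=\min\{n_0pq,\ ap+bq-1\}.
\]
That is, $\lambda_{P,Q}$ is surjective if $\chi(p,q)\le0$, and its kernel consists of the scalar pairs if $\chi(p,q)\ge0$.
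\end{theorem}

The case $(p,q)=(a,b)$ is due to Kac \cite{Kac80}, and the idea of counting endomorphisms by Jordan type also comes from his work. We combine it with a bound on the zero blocks of a generic tensor. This bound is Schofield's dimension count for subrepresentations \cite{Sch92}, read as an inequality of slopes as in \cite{Rei24}.

\begin{lemma}\label{lem:zero}
Let $A$ be generic. Suppose that $A(P',F')=0$, where $P'\subseteq P$ has dimension $x\ge1$ and $F'\subseteq F$ has codimension $w$. If $(x,w)\ne(p,b)$, then
\[
\frac wx>\frac bp\qquad\text{or}\qquad\frac wx\ge n_0-\frac pb .
\]
\end{lemma}

\begin{proof}
If $w=b$, then $x<p$ and the first inequality holds. Let $w<b$. The pairs $(P',F')$ depend on $x(p-x)+w(b-w)$ parameters, and each pair imposes $n_0x(b-w)$ independent linear conditions on $A$. Since $A$ is generic, the second number is at most the first. Dividing by $x(b-w)$ gives
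\[
n_0\le\frac{p-x}{b-w}+\frac wx .
\]
If $w/x\le b/p$, then $(p-x)/(b-w)\le p/b$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restr}]
Let $\kappa$ be the dimension of $\ker\lambda_{P,Q}$ for generic $A$, and put $t=n_0pq-ap-bq$. Clearly $\kappa\ge\max\{1,-t\}$. We prove the opposite inequality.

\medskip\noindent\textbf{Setup and notation.}
Given $X\in\Hom(P,E)$, let $P^\circ$ be the largest subspace of $P$ that $X$ maps into itself. For $z\in\bbC$, let $P_z^j$ be the kernel of $(X-z)^j$ on $P^\circ$. By maximality of $P^\circ$, for $j\geq 1$ we have
\begin{equation}\label{eq:chain}
P_z^j=\{u\in P:(X-z)u\in P_z^{j-1}\}.
\end{equation}
Define $Q^\circ$ and $Q_z^j$ in the same way from $Y\in\Hom(Q,F)$. Let $z_1,\dots,z_r$ be the common eigenvalues of $X|_{P^\circ}$ and $Y|_{Q^\circ}$, and set
\[
x_{ij}=\dim P_{z_i}^j/P_{z_i}^{j-1},\qquad y_{ij}=\dim Q_{z_i}^j/Q_{z_i}^{j-1}\qquad(j\ge1).
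\]
We call this collection of integers the \emph{type} of $(X,Y)$. There are finitely many types. Finally, put
\[
\eta(x,y)=x(x+a-p)+y(y+b-q)-n_0xy,\qquad\epsilon_i=1-\sum_j\eta(x_{ij},y_{ij}).
\]

\medskip\noindent\textbf{Step 1: Dimension of the strata.}
The equation $\lambda_{P,Q}(X,Y)=0$ says that $A$ vanishes on the image of
\[
\sigma=X\otimes1-1\otimes Y:P\otimes Q\to E\otimes F .
\]
Let $S\in\ker\sigma$, and let $P_S$ be the smallest subspace with $S\in P_S\otimes Q$. Since $(X\otimes1)S=(1\otimes Y)S\in P_S\otimes F$, we have $XP_S\subseteq P_S$. By this and the symmetric argument, $\ker\sigma\subseteq P^\circ\otimes Q^\circ$. The classical count of solutions of Sylvester's equation \cite[Ch.~VIII]{Gan59} now gives $\dim\ker\sigma=\sum x_{ij}y_{ij}$. Hence $(X,Y)$ imposes exactly $n_0(pq-\sum x_{ij}y_{ij})$ linear conditions on $A$.

Next we count the pairs of a given type. The $z_i$ contribute $r$ parameters. Put $\xi=\sum x_{ij}$. To specify $X$, choose the sum of its generalized eigenspaces for $z_1,\dots,z_r$, which takes $\xi(p-\xi)$ parameters. Then choose its restriction to this subspace, in a conjugacy class of dimension $\xi^2-\sum x_{ij}^2$. Its values on a complement take at most $a(p-\xi)$ further parameters. The total is
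\[
ap-\sum x_{ij}(x_{ij}+a-p),
\]
and the count for $Y$ is symmetric. Thus the triples $(A,X,Y)$ of a given type with $\lambda_{P,Q}(X,Y)=0$ form a set of dimension at most $n_0ab-t+\sum_i\epsilon_i$.

Restrict $A$ to a dense open set on which the kernel has dimension $\kappa$, and on which Lemma \ref{lem:zero} and its analogue for $Q$ hold. Over this set the triples form a vector bundle of total dimension $n_0ab+\kappa$. The triples of some type form a subset of full dimension in this bundle. For this type,
\begin{equation}\label{eq:kappa}
\kappa\le-t+\sum_i\epsilon_i .
\end{equation}
Fix a triple $(A,X,Y)$ of this type in the bundle. If $(x_{ij},y_{ij})=(p,q)$ for some $i,j$, then the pairs of this type are scalar and $\kappa=1$. So assume that this never happens.

\medskip\noindent\textbf{Step 2: The zero blocks.}
Let $(x,y)=(x_{ij},y_{ij})$. If $xy=0$, then $\eta(x,y)\ge0$. We claim that if $xy>0$, then
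\begin{equation}\label{eq:claim}
\eta(x,y)>0\qquad\text{or}\qquad pq\cdot\eta(x,y)\ge xp+yq-txy .
\end{equation}
Write $z=z_i$, and consider
\[
P'=(X-z)^{j-1}P_z^j,\qquad F'=(Y-z)Q+Q_z^{j-1}.
\]
Then $\dim P'=x$. By \eqref{eq:chain} for $Y$, we have $(Y-z)Q\cap Q_z^{j-1}=(Y-z)Q_z^j$, and the kernel of $Y-z$ on $Q$ is $Q_z^1\subseteq Q_z^j$. Therefore
\[
\dim F'=(q-y_{i1})+\dim Q_z^{j-1}-(\dim Q_z^j-y_{i1})=q-y .
\]
We have $A((X-z)u,v)=A(u,(Y-z)v)$ for all $u\in P$ and $v\in Q$. As $X-z$ kills $P'$, this gives $A(P',(Y-z)Q)=0$. Applying the identity $j-1$ times gives $A(P',Q_z^{j-1})=0$. So $A(P',F')=0$.

Put $w=y+b-q$ and $w'=x+a-p$. Lemma \ref{lem:zero} and its analogue for $Q$ give
\[
\Bigl(\frac wx>\frac bp\ \text{ or }\ \frac wx\ge n_0-\frac pb\Bigr)\qquad\text{and}\qquad\Bigl(\frac{w'}y>\frac aq\ \text{ or }\ \frac{w'}y\ge n_0-\frac qa\Bigr).
\]
Note that
\[
\eta(x,y)=xy\Bigl(\frac wx+\frac{w'}y-n_0\Bigr).
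\]
Suppose that $w/x\ge n_0-p/b$. Both alternatives for $w'$ imply $w'/y>p/b$. Indeed $a/q\ge p/b$, while
\[
n_0-\frac qa-\frac pb\ge n_0-\frac ba-\frac ab\ge0,
\]
and by hypothesis one of these last two inequalities is strict. Hence $\eta(x,y)>0$. The case $w'/y\ge n_0-q/a$ is symmetric. In the remaining case, $wp\ge bx+1$ and $w'q\ge ay+1$, so
\[
pq\cdot\eta(x,y)\ge yq(bx+1)+xp(ay+1)-n_0pqxy=xp+yq-txy .
\]
This proves \eqref{eq:claim}.

\medskip\noindent\textbf{Step 3: Conclusion.}
Observe that $x_{i1}y_{i1}>0$ for every $i$. If $t\le0$, then \eqref{eq:claim} gives $\epsilon_i\le0$ for every $i$, and \eqref{eq:kappa} gives $\kappa\le-t$.

Let $t>0$, and put
\[
s_i=\Bigl(\frac{\sum_jx_{ij}\cdot\sum_jy_{ij}}{pq}\Bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality gives $\sum_is_i\le1$. By Step 2, $-\eta(x_{ij},y_{ij})\le t\,x_{ij}y_{ij}/pq$ for all $i,j$. Hence $\epsilon_i\le1+ts_i^2$.

Suppose that $\epsilon_i>0$. Then some $(x,y)=(x_{ij},y_{ij})$ has $xy>0$ and $\eta(x,y)\le0$. By \eqref{eq:claim}, $txy\ge xp+yq\ge2\sqrt{xypq}$, and so $ts_i\ge2$. If moreover $s_i\le1/2$, then
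\[
\epsilon_i\le1+ts_i^2\le\tfrac12ts_i+\tfrac12ts_i=ts_i .
\]
Thus $\epsilon_i\le ts_i$ whenever $s_i\le1/2$. At most one index has $s_i>1/2$, and it satisfies $\epsilon_i\le1+ts_i$. It follows that $\sum_i\epsilon_i\le1+t$, and \eqref{eq:kappa} gives $\kappa\le1$.
\end{proof}

\section{Dimension of triangle TNS: arbitrary physical dimension}\label{sec:dim}

We evaluate $d\Phi$ at a point where it splits into blocks. Specializations of this kind are standard for secant varieties \cite{AOP09}, and block sums underlie the filling result for pencils in \cite{BG26}.

Let $P_1,\dots,P_c\subseteq E$ and $Q_1,\dots,Q_c\subseteq F$ be subspaces, not necessarily distinct, whose dimensions add up to $n_1$ and $n_2$ respectively. Identify $V_1^*$ and $V_2^*$ with the external direct sums $\bigoplus_lP_l$ and $\bigoplus_lQ_l$. Let $B_l$ be the projection onto $P_l$ followed by the inclusion in $E$, and define $C_l$ likewise. We call $(A,B,C)$ a \emph{split point}.

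\begin{lemma}\label{lem:split}
At a split point, put $X_{kl}=B'_l|_{P_k}$ and $Y_{kl}=-C'_k|_{Q_l}$. The $c^2$ pairs $(X_{kl},Y_{kl})$ are independent linear coordinates for $(B',C')$. The restriction of $d\Phi(A',B',C')$ to $P_k\times Q_l$ is
\[
\lambda_{P_k,Q_l}(X_{kl},Y_{kl})+\begin{cases}A'|_{P_k\times Q_k}&\text{if }k=l,\\0&\text{if }k\ne l.\end{cases}
\]
\end{lemma}

\begin{proof}
This follows from \eqref{eq:diff}, because $B_h$ vanishes on $P_k$ for $h\ne k$, and $C_h$ vanishes on $Q_l$ for $h\ne l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{P1}]
If $a^2+b^2>n_0ab$, replace $(p,q)$ by $(a,b)$ and use Theorem \ref{thm:kac}. Otherwise use Theorem \ref{thm:restr}, which applies because $\chi(a,b)\ge1$ forces $(p,q)\ne(a,b)$. In both cases $\lambda_{P,Q}$ is surjective for generic $A$ and subspaces $P,Q$ of dimensions $p,q$. Take $P_l=P$ and $Q_l=Q$ for all $l$. By Lemma \ref{lem:split}, $d\Phi$ is surjective for $(n_1,n_2)=(cp,cq)$. The result for smaller $n_1,n_2$ follows by projection.
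\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{P2}]
The inequality $\chi(p,q)\ge0$ reads $p(n_0q-a)\ge bq-1$. It implies $n_0q\ge a$, and hence $\chi(p+1,q)\ge0$. By symmetry and induction, $\chi(p',q')\ge0$ for all $p'\ge p$ and $q'\ge q$.

The bounds on $n_1$ and $n_2$ allow us to choose a split point with $P_1=E$ and $Q_1=F$, and with $\dim P_l\ge p$ and $\dim Q_l\ge q$ for all $l$. Take $A$ generic. By Theorem \ref{thm:restr}, each $\lambda_{P_k,Q_l}$ has a one-dimensional kernel.

Consider a vector in $\ker d\Phi$. By Lemma \ref{lem:split}, the block $(1,1)$ gives $A'=-\lambda_{E,F}(X_{11},Y_{11})$. Once $(X_{11},Y_{11})$ is fixed, each of the other $c^2-1$ blocks determines its pair $(X_{kl},Y_{kl})$ up to a scalar pair. Therefore $\dim\ker d\Phi\le a^2+b^2+c^2-1$, and $\dim\TNS\ge\pi$.

Conversely, the maps $B_1,\dots,B_c$ are linearly independent at the split point, and hence at a generic point. There, the vectors \eqref{eq:gauge} with $X=Y=0$ span a space of dimension $c^2$, on which $A'=0$. The $A'$-components of all the vectors \eqref{eq:gauge} span a space of dimension $\rank\lambda_{E,F}=a^2+b^2-1$. So $\dim\ker d\Phi\ge a^2+b^2+c^2-1$ at a generic point, and $\dim\TNS\le\pi$.
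\end{proof}

In the corollaries we keep the assumptions $n_1\le ac$ and $n_2\le bc$.

\begin{corollary}\label{cor:strip}
Fix $\bfm$, $n_0\ge3$ and the difference $n_2-n_1$. For all but at most $c+\max\{a,b\}-2$ values of $n_1$, the variety $\TNS$ fills the ambient space or has dimension $\pi$.
\end{corollary}

\begin{proof}
Let $(n_1,n_2)$ be the smallest pair with the given difference that is not covered by Theorem \ref{main}\eqref{P1}. Then $a^2+b^2<n_0ab$, and $\chi(p,q)>0$ for $p=\lceil n_1/c\rceil$ and $q=\lceil n_2/c\rceil$. We have $(c-1)p+a\le n_1+c+a-2$ and $(c-1)q+b\le n_2+c+b-2$. So Theorem \ref{main}\eqref{P2} covers every subcritical pair $(n_1+h,n_2+h)$ with $h\ge c+\max\{a,b\}-2$.
\end{proof}

\begin{corollary}\label{cor:square}
Let $a=b=m\ge2$ and $n_0\ge3$, and put $r=\lceil2m/n_0\rceil$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:star} holds, then $\dim\TNS=\pi$.
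\item If $k_1,k_2\le(c-1)(m-r)$, then $\dim\TNS=\pi$.
\item If $n_1,n_2\le c(r-1)$, then $\TNS$ fills the ambient space.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\chi(p,p)=p(n_0p-2m)+1$. For (i), take $p=q=m-1$, for which $\chi\ge(m-1)(m-3)+1\ge0$. For (ii), take $p=q=r$. For (iii), take $p=q=r-1$.
\end{proof}

\begin{corollary}\label{cor:sum}
If $a,b\ge2$, $n_0\ge a+b-1$, $n_1\ge a+c-1$ and $n_2\ge b+c-1$, then $\dim\TNS=\pi$.
\end{corollary}

\begin{proof}
We have $n_0ab-a^2-b^2\ge a^2(b-1)+b^2(a-1)-ab>0$. Apply Theorem \ref{main}\eqref{P2} with $p=q=1$.
\end{proof}

\section{Defective triangles beyond pencils}\label{sec:defect}

When vertex $1$ is nearly critical, a generic local tensor $B$ is itself a direct sum. The differential may then have too few variables on one summand and too many on the other. A similar effect of generic decompositions lowers the quantum max-flow of the bridge graph \cite{GLS24}.

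\begin{theorem}\label{thm:defect}
Suppose that $a^2+b^2<n_0ab$, and that $k=ac-n_1$ satisfies $0\le ak\le c$. Put
\[
u=(n_0a-b)n_2-(a^2-1)c,\qquad v=n_0n_2-ac-au .
\]
Then
\[
\delta\ge\min\{(c-ak)u-\chi(a,b),\ kv\}.
\]
\end{theorem}

\begin{proof}
Let $(A,B,C)$ be generic, and put $c_0=c-ak$. Regard $B$ as an injective map $V_1^*\to E\otimes\bbC^c$. Its image is cut out by $k$ linear forms, each of which is a matrix of rank at most $a$. After a gauge transformation in $\GL_c$, which does not change the rank of $d\Phi$, these forms involve only the last $ak$ coordinates of $\bbC^c$. Hence $V_1^*=U\oplus U'$, where $B$ maps $U$ isomorphically onto $E\otimes\bbC^{c_0}$, and $\dim U'=(a^2-1)k$. In particular $B_l|_U=0$ for $l>c_0$, and the maps $B_l|_U$ with $l\le c_0$ are linearly independent.

The restriction of $d\Phi(A',B',C')$ to $U\times V_2^*$ depends only on $A'$, on the maps $B'_l|_U$ for $l\le c$, and on the maps $C'_l$ for $l\le c_0$. These are $n_0ab+a^2cc_0+bn_2c_0$ variables. The vectors \eqref{eq:gauge} give elements of the kernel in these variables. Those with $X=Y=0$ span $cc_0$ dimensions. By Theorem \ref{thm:restr}, the $A'$-components account for $a^2+b^2-1$ more.

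We bound the rank of the restriction to $U'\times V_2^*$ by the dimension of its target. Adding the two contributions gives
\[
\dim\TNS\le D:=\chi(a,b)+c_0\bigl((a^2-1)c+bn_2\bigr)+n_0(a^2-1)kn_2 .
\]
Now $n_1=ac_0+(a^2-1)k$ and $\pi=\chi(a,b)+c(an_1+bn_2-c)$. Substituting, we find
\[
n_0n_1n_2-D=c_0u-\chi(a,b),\qquad\pi-D=kv .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{P3}]
The hypotheses imply $a\ge2$ and $n_0a>b$. The quantities $u/c$ and $v/c$ are affine functions of $\theta=n_2/c$. The first is increasing and vanishes at
\[
\theta_0=\frac{a^2-1}{n_0a-b}.
\]
Since $a^2+b^2<n_0ab$, we have $0<\theta_0<b$. At $\theta_0$, the second function equals
\[
n_0\theta_0-a=\frac{ab-n_0}{n_0a-b}>0 .
\]
So both functions are positive on a closed interval $[\theta_1,\theta_2]$ with $\theta_0<\theta_1<\theta_2<b$. Let
\[
\Omega=\Bigl(a-\frac2{3a},\ a-\frac1{3a}\Bigr)\times(\theta_1,\theta_2).
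\]
For $(n_1/c,n_2/c)\in\Omega$, each of $k$, $c-ak$, $u$ and $v$ is at least a fixed positive multiple of $c$. As $\chi(a,b)$ does not depend on $c$, Theorem \ref{thm:defect} gives the result.
\end{proof}

\begin{example}
Let $\bfm=(2,9,2)$ and $\bfn=(3,17,7)$. Then $k=u=v=1$ and $\chi(a,b)=5$. The ambient space has dimension $357$ and $\pi=356$, but $\dim\TNS\le355$.
\end{example}

\section{Equations for tensor network triangles of pencils}\label{sec:eq}

In this section $n_0=2$, condition \eqref{eq:star} holds, and $m=a=b$. Put $\rho=(m-1)c$ and $s=c-k_1$, so that $n_1=\rho+s\le n_2$. Pokrzywa's theorem is used in \cite{BG26} to find the generic normal form, and in \cite{AGHMY26} to find equations for the orbit closure of a diagonal pencil with three fixed eigenvalues. Here the eigenvalues move and may collide, so we record them in a single binary form.

\begin{theorem}\label{thm:member}
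A pencil $T$ lies in $\TNS$ if and only if there is a nonzero $f\in S^mV_0$ such that $f^j$ divides all minors of $T$ of size $\rho+j$, for $j=1,\dots,s$.
\end{theorem}

\begin{proof}
The condition on $([f],T)$ is closed, and $\bbP S^mV_0$ is complete. So the condition on $T$ is closed, and it suffices to prove necessity for generic $T\in\TNS$. Such a $T$ is a restriction of the block sum of $c$ copies of $\operatorname{diag}(\ell_1,\dots,\ell_m)$, with $\ell_i\in V_0$. A nonzero minor of size $\rho+j$ of this block sum omits $c-j$ diagonal entries, so it is divisible by $(\ell_1\cdots\ell_m)^j$. The Cauchy--Binet formula gives the same for $T$.

Conversely, suppose that $f$ exists. Let $A$ be an $m\times m$ pencil with determinant $f$ and one Jordan block at each root of $f$. Let $L$ be the block sum of $c$ copies of $A$. It lies in the tensor network variety with physical dimensions $(2,mc,mc)$. Let $M$ be $T$ padded with zeros to size $mc\times mc$. It suffices to show that $M$ lies in the orbit closure of $L$, since we can then project back to $T$.

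Fix $z\in\bbP^1$, let $\mu$ be the order of $f$ at $z$, and write $e_i=e_i(M,z)$. The hypothesis gives
\[
e_1+\dots+e_{\rho+l}\ge l\mu\qquad(1\le l\le c),
\]
because the minors of size $\rho+l$ vanish for $l>s$. By Theorem \ref{thm:pok}, we must show that $\sum_i\min\{j,e_i\}\ge c\min\{j,\mu\}$ for all $j\ge1$. Let $h$ be the number of indices with $e_i>j$. If $h\ge c$, the sum is at least $cj$. Otherwise it equals
\[
hj+e_1+\dots+e_{\rho+c-h}\ge hj+(c-h)\mu\ge c\min\{j,\mu\}.\qedhere
\]
\end{proof}

We now eliminate $f$. Put $w=(s+1)!$ and $d=w(\rho+1)$. Let $\mathcal C\subseteq S^dV_0$ be the coincident root locus of the partition $(w^m,1^{d-wm})$. It consists of the forms divisible by the $w$-th power of a nonzero form of degree $m$. Let $D_1(T),D_2(T),\dots$ be all the minors of $T$ of sizes $\rho+1,\dots,\rho+s$, and let $\rho+j_\nu$ be the size of $D_\nu$. For a tuple $g$ of binary forms with $\deg g_\nu=d-w(\rho+j_\nu)/j_\nu\geq0$, define
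\[
\varphi_g(T)=\sum_\nu g_\nu\,D_\nu(T)^{w/j_\nu}\in S^dV_0 .
\]

\begin{corollary}\label{cor:eq}
A pencil $T$ lies in $\TNS$ if and only if $\varphi_g(T)\in\mathcal C$ for every $g$.
\end{corollary}

\begin{proof}
If $f$ is as in Theorem \ref{thm:member}, then $f^w$ divides every $\varphi_g(T)$.

For the converse, if all the $D_\nu(T)$ vanish, then any $f$ will do. Otherwise, let $G$ be the greatest common divisor of the forms $D_\nu(T)^{w/j_\nu}$. It is the fixed part of the linear system of the forms $\varphi_g(T)$. By Bertini's theorem, a generic member is $GH$, with $H$ squarefree and coprime to $G$. By assumption, $f^w$ divides $GH$ for some nonzero $f$ of degree $m$. Since $w\ge2$, the form $f$ is coprime to $H$, so $f^w$ divides $G$. Hence $f^{j_\nu}$ divides $D_\nu(T)$ for every $\nu$, and Theorem \ref{thm:member} applies.
\end{proof}

This completes the proof of Theorem \ref{main}\eqref{P4}.

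\begin{remark}\label{rem:schofield}
When $s=1$ the equations can be taken to be determinantal. Consider multiplication by $T$,
\[
\tau:V_2^*\otimes S^{n_1-1}V_0\to V_1\otimes S^{n_1}V_0,
\]
and compute its cokernel from the Kronecker form of $T$. A singular block of size $i\times(i+1)$ contributes $0$, because $i\le n_1$. A Jordan block contributes its size. A singular block of size $(i+1)\times i$ contributes at least $n_1+1\ge m$, and it makes all maximal minors of $T$ vanish. If there is no block of this last kind, the greatest common divisor of the maximal minors has degree equal to the total size of the Jordan blocks. By Theorem \ref{thm:member}, $T\in\TNS$ if and only if $\dim\operatorname{coker}\tau\ge m$.

For $\bfm=(2,2,2)$ and $\bfn=(2,3,4)$, the map $\tau$ is the transpose of the $12\times12$ matrix $F(S,T)$ of \cite[Remark 4.2]{BG26}. Here $S$ is the multiplication $V_0\otimes S^2V_0\to S^3V_0$, which is a generic pencil of its size. So the $11\times11$ minors of that matrix define $\TNS$ set-theoretically.
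\end{remark}

\end{document}
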